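\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,total={6.6in,9.7in}]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\cp}{\mathbb{CP}}
\newcommand{\Hh}{\mathscr H}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ad}{ad}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title[Partial Regularity by Complexification]{Partial Regularity of Weakly Pseudoholomorphic Maps by Complexification}
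\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caniato recently proved that the singular set of a weakly pseudoholomorphic $W^{1,2}_{\loc}$ map from a real-analytic almost complex $2m$-manifold to a projective algebraic variety is countably $(2m-4)$-rectifiable, and locally finite if $m=2$. We give a short proof that uses no currents and no regularity theory for minimal surfaces. After adding $2m$ real variables on which it does not depend, the map becomes weakly holomorphic for an integrable complex structure. This reduces the theorem to the classical integrable case, of which we include an elementary proof. The argument also shows, for every $m\geq2$, that the singular set is real analytic and has locally finite $\Hh^{2m-4}$-measure.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{Section: Introduction}

Let $(M^{2m},J)$ be an almost complex manifold and let $(N,j)$ be a compact complex manifold. This paper concerns the maps $u\in W^{1,2}_{\loc}(M,N)$ that solve
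\begin{align}\label{Equation: CR}
    du\circ J=j\circ du\qquad\text{a.e. on }M.
\end{align}
They are called \emph{weakly pseudoholomorphic}, or \emph{weakly holomorphic} when $M$ is an open subset of $\C^d$. The \emph{singular set} $\Sing u$ consists of the points near which $u$ does not agree almost everywhere with a smooth map. It is closed by definition. For $m\geq2$, the map $(z_1,\dots,z_m)\mapsto[z_1:z_2]$ shows that $\Sing u$ can have real codimension four, and the regularity problem is to show that nothing worse occurs.

For integrable $J$ and projective targets the answer is classical. By the work of Uhlenbeck--Yau \cite{UY} and Shiffman \cite{Shi86}, the map $u$ is meromorphic (see also \cite{Pop}). For nonintegrable $J$, Rivi\`ere--Tian \cite{RT} showed that singularities are isolated when $m=2$ and $u$ is locally a strong limit of smooth maps. Under the same approximability assumption, Caniato--Rivi\`ere \cite{CR} obtained uniqueness of tangent maps in all dimensions, and conjectured that $\Sing u$ has locally finite $\Hh^{2m-4}$-measure.

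Caniato \cite[Theorem~1.1]{Can} has now proved that $\Sing u$ is countably $(2m-4)$-rectifiable whenever $J$ is real analytic, with no assumption on $u$ beyond \eqref{Equation: CR}. His proof has two parts. The first establishes the conservation law $d(u^*\omega)=0$, where $\omega$ is the Fubini--Study form. It is a double induction that relies on the structure theory of holomorphic chains, subanalytic stratifications and an extension theorem for positive currents. The second writes the energy of $u$ as an average of semicalibrated cycles and applies the Almgren-type regularity and rectifiability theorems for such cycles. Here we give a direct proof that needs neither part and yields a stronger conclusion.

\subsection{Main results}

As in \cite{Can}, a map into a possibly singular variety $X\subset\cp^n$ is a map into $\cp^n$ with values in $X$ almost everywhere, and both \eqref{Equation: CR} and smoothness refer to $\cp^n$. Hausdorff measures on $M$ are taken with respect to any smooth Riemannian metric.

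\begin{theorem}\label{Theorem: Main}
Let $m\geq2$ and $n\geq1$. Suppose that $(M^{2m},J)$ is a real-analytic almost complex manifold without boundary, that $X\subset\cp^n$ is a projective algebraic variety, and that $u\in W^{1,2}_{\loc}(M,X)$ is weakly pseudoholomorphic. Then $\Sing u$ is a closed real-analytic subset of $M$, it is countably $(2m-4)$-rectifiable, and
\begin{align}\label{Equation: Finite measure}
    \Hh^{2m-4}(\Sing u\cap K)<\infty\qquad\text{for every compact }K\subset M.
\end{align}
In particular $\dim_{\Hh}\Sing u\leq2m-4$, and $\Sing u$ is locally finite when $m=2$.
\end{theorem}

This contains \cite[Theorem~1.1]{Can}. For $m>2$, the bound \eqref{Equation: Finite measure} improves $\sigma$-finiteness to local finiteness, and so answers the first question of \cite[Section~1.3]{Can} for real-analytic $J$. The conservation law \cite[Theorem~1.4]{Can} is no longer a step in the proof, but a consequence.

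\begin{corollary}\label{Corollary: Closedness}
Under the assumptions of Theorem~\ref{Theorem: Main}, the distributional differential of $u^*\omega$ vanishes.
\end{corollary}

The new ingredient is the following statement. Up to adding variables on which the map does not depend, it allows us to assume that $J$ is integrable.

\begin{theorem}\label{Theorem: Complexification}
Let $J$ be a real-analytic almost complex structure near $0\in\R^{2m}$ and let $N$ be a compact complex manifold. There are open balls $U\subset\R^{2m}$ and $T\subset\C^m$ centred at the origin, an open set $\Omega\subset\C^{2m}$, and a real-analytic diffeomorphism $\Psi:U\times T\to\Omega$ with $\Psi(x,0)=x$, such that the following holds. If $u\in W^{1,2}_{\loc}(U,N)$ is weakly pseudoholomorphic, then the map $v\in W^{1,2}_{\loc}(\Omega,N)$ defined by
\begin{align}\label{Equation: Extension}
    v(\Psi(x,\tau)):=u(x)
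\end{align}
is weakly holomorphic for the standard complex structure of $\C^{2m}$.
\end{theorem}

\subsection{Strategy of the proofs}

Equation \eqref{Equation: CR} says that the complex vector fields of type $(0,1)$ annihilate $u$. An integration by parts shows that all their iterated brackets do so too. We extend a frame of $(0,1)$ fields holomorphically to $\C^{2m}$ and define $\Psi$ by flowing $\R^{2m}$ along it. The failure of $v$ to be holomorphic is then a convergent series of iterated brackets applied to $u$, and therefore vanishes. This is Section~\ref{Section: Complexification}.

By the integrable case, $\Sing v$ is a complex analytic set of real dimension at most $4m-4$. By \eqref{Equation: Extension}, it is diffeomorphic to $\Sing u\times T$. Subtracting the $2m$ dimensions of $T$ gives the theorem, as we check in Section~\ref{Section: Partial regularity}. So that no regularity theory is left hidden in a citation, Section~\ref{Section: Integrable} proves the integrable case from Wente's inequality and Levi's extension theorem. A reader willing to quote Uhlenbeck--Yau can skip that section.

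Several of the ideas have earlier sources. Complexifying the $(0,1)$ fields is the classical way to prove the real-analytic Newlander--Nirenberg theorem \cite{EF}; see also \cite[Appendix~A]{HT}. The use of a Lie series to remain within the span of the brackets goes back to Nagano \cite{Nag}. Brackets of $(0,1)$ fields are a known obstruction to the existence of smooth pseudoholomorphic functions; see \cite{Mus,CGG}. For Sobolev maps, the vanishing of the first bracket is equivalent to \cite[Lemma~6.1]{Can}, and \cite[Lemma~6.2]{Can} is a related statement for real vector fields. We claim no novelty for the results of Section~\ref{Section: Integrable}, which follows the classical route through separate analyticity.

\subsection{Further questions}

Our argument depends on the analyticity of $J$. It does not recover the intermediate result \cite[Theorem~1.3]{Can}, which treats smooth $J$ under the additional hypothesis $d(u^*\omega)=0$. We do not know whether \eqref{Equation: Finite measure} or Corollary~\ref{Corollary: Closedness} holds for all smooth $J$. On the other hand, the projectivity of the target matters little here; see Remark~\ref{Remark: Kahler}.

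\section{Preliminaries}
\label{Section: Preliminaries}

Sobolev maps into $N$ are defined through a fixed embedding $N\subset\R^\ell$. We write $\D_t$ for the open disc of radius $t$ about $0\in\C$, $\D^d_t$ for the corresponding polydisc in $\C^d$, and $\D:=\D_1$. Lebesgue measure is denoted by $|\cdot|$. A measurable map is called holomorphic if it agrees almost everywhere with a holomorphic one.

\subsection{A Sobolev identity}

Let $V,W$ be smooth complex vector fields on an open set $U\subset\R^q$, and let $a,b\in W^{1,2}_{\loc}(U,\C)$. Then, as distributions,
\begin{align}\label{Equation: Sobolev identity}
    V(a\,Wb)-W(a\,Vb)=(Va)(Wb)-(Wa)(Vb)+a\,[V,W]b.
\end{align}
For smooth $a,b$ this is the Leibniz rule. The general case follows by mollifying $a$ and $b$, because each of the five products converges in $L^1_{\loc}$.

\subsection{Classical tools}

The next two theorems are used only in Section~\ref{Section: Integrable}.

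\begin{theorem}[Wente \cite{Wen}; see {\cite[Theorem~3.1.2]{Hel}}]\label{Theorem: Wente}
For $a,b\in W^{1,2}(\D,\R)$ there is a continuous $\phi\in W^{1,2}_0(\D)$ with $\Delta\phi=\partial_xa\,\partial_yb-\partial_ya\,\partial_xb$ and
$\|\phi\|_{L^\infty}+\|d\phi\|_{L^2}\leq C\|da\|_{L^2}\|db\|_{L^2}$.
\end{theorem}

\begin{theorem}[Levi \cite{Levi}; see \cite{Siu}]\label{Theorem: Levi}
Let $d\geq2$, let $D\subset\C^{d-1}$ be a polydisc, and let $D_0\subset D$ be open and nonempty. Every meromorphic function on the Hartogs figure
\begin{align}\label{Equation: Hartogs figure}
    H:=\bigl(D\times\{t/2<|w|<t\}\bigr)\cup(D_0\times\D_t)
\end{align}
extends to a meromorphic function on $D\times\D_t$.
\end{theorem}

We also need three textbook facts about Hausdorff measure.
\begin{enumerate}
    \item[(H1)] If $e$ is locally integrable on an open subset of $\R^q$ and $0\leq s<q$, then $t^{-s}\int_{B_t(x)}|e|\to0$ as $t\to0$ for $\Hh^s$-a.e.\ $x$ \cite[Section~2.4.3]{EG}.
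    \item[(H2)] If $E\subset\R^q$ is compact, $T'\subset\R^k$ is a closed ball and $s\geq0$, then $\Hh^s(E)\leq C(s,T')\,\Hh^{s+k}(E\times T')$. This is \cite[2.10.25]{Fed} for the projection onto $T'$.
    \item[(H3)] A complex analytic set of complex dimension at most $k$ is a countable union of complex submanifolds of dimension at most $k$, and it has locally finite $\Hh^{2k}$-measure \cite{Chi}.
\end{enumerate}

\section{Extension to the complexification}
\label{Section: Complexification}

\subsection{Brackets of annihilating fields}

Let $U\subset\R^q$ be open and let $u\in W^{1,2}_{\loc}(U,N)$. For almost every $x$, the differential $du_x$ has the complex-linear extension
\begin{align*}
    du^\C_x:\C^q\to(T_{u(x)}N,j),\qquad du_x^\C(\xi+i\eta):=du_x\xi+j\,du_x\eta\qquad(\xi,\eta\in\R^q).
\end{align*}
We say that a smooth complex vector field $V:U\to\C^q$ \emph{annihilates} $u$ if $du_x^\C(V(x))=0$ for almost every $x$.

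\begin{lemma}\label{Lemma: Brackets}
If $V$ and $W$ annihilate $u$, then so does $[V,W]$.
\end{lemma}
\begin{proof}
Let $\psi\in C^\infty(N,\C)$ be holomorphic on an open set $O\subset N$, and let $\chi\in C^\infty_c(O)$. Put $a:=\chi\circ u$ and $b:=\psi\circ u$. Since $d\psi$ is complex linear on $O$, the chain rule gives
\begin{align*}
    Zb=d\psi\bigl(du^\C(Z)\bigr)\qquad\text{a.e. on }u^{-1}(O)
\end{align*}
for every complex vector field $Z$. Hence $Vb=Wb=0$ a.e.\ on $u^{-1}(O)$, while $a=0$ and $da=0$ a.e.\ outside $u^{-1}(O)$. The first four products in \eqref{Equation: Sobolev identity} therefore vanish, and so does the fifth:
\begin{align*}
    \chi(u)\,d\psi\bigl(du^\C([V,W])\bigr)=0\qquad\text{a.e. on }U.
\end{align*}
Now cover $N$ by finitely many sets $\{\chi\neq0\}$, with $O$ relatively compact in a holomorphic chart, and let $\psi$ agree on $O$ with each coordinate function in turn.
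\end{proof}

\subsection{Proof of the extension theorem}

\begin{proof}[Proof of Theorem~\ref{Theorem: Complexification}]
Throughout, $i$ is the scalar multiplication of $\C^{2m}=\R^{2m}\otimes\C$, which is unrelated to $J$.

\step{Step 1: construction of $\Psi$.}
Extend the matrix $J(x)$ holomorphically to a neighbourhood of $0\in\C^{2m}$. Choose $e_1,\dots,e_m\in\R^{2m}$ so that the vectors $e_k,J(0)e_k$ form a real basis, and define the holomorphic vector fields
\begin{align*}
    L_k(z):=e_k+iJ(z)e_k,\qquad L_\tau:=\sum_{k=1}^m\tau_kL_k\qquad(\tau\in\C^m).
\end{align*}
Let $\Phi(s,z,\tau)$ solve $\partial_s\Phi=L_\tau(\Phi)$ with $\Phi(0,z,\tau)=z$. For $(z,\tau)$ near the origin the solution exists for all complex $s$ with $|s|<2$, and it is holomorphic in $(s,z,\tau)$. Set
\begin{align*}
    \Psi(x,\tau):=\Phi(1,x,\tau)\qquad(x\in\R^{2m},\ \tau\in\C^m).
\end{align*}
Then $\Psi(x,0)=x$, and the differential of $\Psi$ at the origin is $(\xi,\sigma)\mapsto\xi+L_\sigma(0)$. The imaginary part of this vector is $\sum_k\bigl((\operatorname{Im}\sigma_k)e_k+(\operatorname{Re}\sigma_k)J(0)e_k\bigr)$, which vanishes only for $\sigma=0$. So the differential is injective, and both spaces have real dimension $4m$. Thus $\Psi$ is a real-analytic diffeomorphism from a product of small balls $U\times T$ onto an open set $\Omega$.

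\step{Step 2: the variation of the flow.}
Fix $(x,\tau)\in U\times T$ and $\sigma\in\C^m$, and write
\begin{align*}
    \gamma(s):=\Phi(s,x,\tau),\qquad P(s):=D_z\Phi(s,x,\tau),\qquad Y(s):=D_\tau\Phi(s,x,\tau)\sigma.
\end{align*}
Differentiating the equation for $\Phi$ gives
\begin{align*}
    P'=DL_\tau(\gamma)P,\quad P(0)=\mathrm{Id},\qquad\quad
    Y'=DL_\tau(\gamma)Y+L_\sigma(\gamma),\quad Y(0)=0.
\end{align*}
Hence the complex matrix $P(s)$ is invertible and, for every holomorphic vector field $W$,
\begin{align*}
    (P^{-1}Y)'=P^{-1}L_\sigma(\gamma),\qquad \bigl(P^{-1}W(\gamma)\bigr)'=P^{-1}[L_\tau,W](\gamma).
\end{align*}
These two identities determine all derivatives of $P^{-1}Y$ at $s=0$. This function is holomorphic for $|s|<2$, so its Taylor series converges at $s=1$:
\begin{align}\label{Equation: Lie series}
    P(1)^{-1}Y(1)=\sum_{k=0}^\infty\frac{\bigl((\ad L_\tau)^kL_\sigma\bigr)(x)}{(k+1)!},
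    \qquad(\ad L_\tau)W:=[L_\tau,W].
\end{align}

\step{Step 3: the Cauchy--Riemann equation for $v$.}
By \eqref{Equation: CR}, we have $du^\C(L_k)=du(e_k)+j^2du(e_k)=0$. Brackets of holomorphic fields restrict on $U$ to the brackets of their restrictions. Lemma~\ref{Lemma: Brackets} thus shows that each of the countably many iterated brackets of $L_1,\dots,L_m$ annihilates $u$. So, for all $x$ outside a single null set, every term of \eqref{Equation: Lie series} lies in $\ker du_x^\C$, whatever $\tau$ and $\sigma$ are. This kernel is a closed subspace of $\C^{2m}$, whence
\begin{align}\label{Equation: Kernel}
    du_x^\C\bigl(P(1)^{-1}Y(1)\bigr)=0.
\end{align}

The map $v$ belongs to $W^{1,2}_{\loc}(\Omega,N)$ because $\Psi$ is a diffeomorphism. Every $\zeta\in\C^{2m}$ can be written as $\zeta=d\Psi_{(x,\tau)}(\xi,\sigma)=P(1)\xi+Y(1)$ with $\xi\in\R^{2m}$ and $\sigma\in\C^m$. For almost every $(x,\tau)$, the chain rule and \eqref{Equation: Kernel} give
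\begin{align*}
    dv_{\Psi(x,\tau)}(\zeta)=du_x(\xi)=du_x^\C\bigl(\xi+P(1)^{-1}Y(1)\bigr)=du_x^\C\bigl(P(1)^{-1}\zeta\bigr).
\end{align*}
The last expression is complex linear in $\zeta$, so $v$ is weakly holomorphic.
\end{proof}

\section{The integrable case}
\label{Section: Integrable}

In this section we reprove the following classical result. Constants may depend on $n$, and distances in $\cp^n$ refer to the Fubini--Study metric.

\begin{theorem}[Uhlenbeck--Yau \cite{UY}, Shiffman \cite{Shi86}]\label{Theorem: Integrable}
Let $\Omega\subset\C^d$ be open, with $d\geq2$, and let $v\in W^{1,2}_{\loc}(\Omega,\cp^n)$ be weakly holomorphic. Then $\Sing v$ is a complex analytic subset of $\Omega$ of complex dimension at most $d-2$.
\end{theorem}

\subsection{Separately holomorphic functions}

We begin with a special case of the Bernstein--Siciak cross theorem, proved by the usual method of orthogonal expansions; see \cite{Sic,JP}. Fix $r:=10^{-3}$.

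\begin{lemma}\label{Lemma: Cross}
Let $A\subset\D^d_\rho$ and $B\subset\D_r$ be measurable, with
\begin{align}\label{Equation: Large sets}
    |\D^d_\rho\smallsetminus A|\leq\tfrac12|\D^d_{\rho/2}|,\qquad |B|\geq\tfrac12|\D_r|.
\end{align}
Let $g$ be a measurable function on $(\D^d_\rho\times B)\cup(A\times\D_{1/2})$ with $|g|\leq1$ a.e. Suppose that $g(\cdot,w)$ is holomorphic on $\D^d_\rho$ for a.e.\ $w\in B$, and that $g(z,\cdot)$ is holomorphic on $\D_{1/2}$ for a.e.\ $z\in A$. Then there is a holomorphic function $G$ on $\D^d_{\rho/2}\times\D_r$ such that $|G|\leq4$ and $G=g$ a.e.\ on $(A\cap\D^d_{\rho/2})\times B$.
\end{lemma}
\begin{proof}
Let $\mu$ be the normalised Lebesgue measure on $B$, and let $p_0,p_1,\dots$ be orthonormal polynomials in $L^2(\mu)$ with $\deg p_k=k$.

For $a\in\C$, the function $h_a(w):=\log\frac{r+|a|}{|w-a|}$ is nonnegative on $\D_r$. The mean of $\log|w-a|$ over the circle $|w|=s$ is $\log\max(s,|a|)$, so the mean of $h_a$ over $\D_r$ is at most $\log2+\frac12$. By \eqref{Equation: Large sets}, $\int h_a\,d\mu\leq\log(4e)<\log11$. Summing over the roots $a$ of $p_k$ and using Jensen's inequality, we obtain
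\begin{align}\label{Equation: Polynomial growth}
    \log\sup_{\D_r}|p_k|\leq\int\log|p_k|\,d\mu+k\log11\leq k\log11.
\end{align}

Set $c_k(z):=\int g(z,w)\overline{p_k(w)}\,d\mu(w)$. By Fubini's theorem, $c_k$ solves the Cauchy--Riemann equations on $\D^d_\rho$ in the sense of distributions. It is therefore holomorphic, and $|c_k|\leq1$. For a.e.\ $z\in A$, Cauchy's estimates show that on $\D_r$ the function $g(z,\cdot)$ differs by at most $2(2r)^k$ from a polynomial of degree less than $k$. Such polynomials are orthogonal to $p_k$, so $|c_k|\leq2(2r)^k$ a.e.\ on $A$.

If $z\in\D^d_{\rho/2}$, then $A$ fills at least half of the polydisc $z+\D^d_{\rho/2}\subset\D^d_\rho$. The mean value inequality for the nonpositive plurisubharmonic function $\log(|c_k|/2)$ gives $|c_k(z)|\leq2(2r)^{k/2}$. Since $11\sqrt{2r}\leq\frac12$, it follows from \eqref{Equation: Polynomial growth} that
\begin{align*}
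    G(z,w):=\sum_{k=0}^\infty c_k(z)p_k(w)
\end{align*}
converges uniformly on $\D^d_{\rho/2}\times\D_r$, with $|G|\leq4$. Finally, for a.e.\ $z\in A$ the function $g(z,\cdot)$ is a limit of polynomials in $L^2(\mu)$, so it is the sum of its orthogonal series.
\end{proof}

\subsection{Small-energy regularity}

\begin{proposition}\label{Proposition: Small energy}
For every $d\geq1$ there is $\rho_d\in(0,1)$, and for every $\delta>0$ there is $\varepsilon(d,\delta)>0$, with the following property. A weakly holomorphic map $v\in W^{1,2}(\D^d,\cp^n)$ with $\int|dv|^2\leq\varepsilon(d,\delta)$ agrees a.e.\ on $\D^d_{\rho_d}$ with a holomorphic map whose image has diameter at most $\delta$.
\end{proposition}
\begin{proof}
\emph{Step 1: one variable.}
Let $v\in W^{1,2}(\D,\cp^n)$ be weakly holomorphic, with arbitrary energy $E:=\int|dv|^2$. Extend $j$ to a smooth compactly supported matrix-valued function on $\R^\ell$. Then $\partial_yv=j(v)\partial_xv$ and $\partial_xv=-j(v)\partial_yv$, so \eqref{Equation: Sobolev identity} yields
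\begin{align*}
    \Delta v=\partial_y\bigl(j(v)\bigr)\,\partial_xv-\partial_x\bigl(j(v)\bigr)\,\partial_yv.
\end{align*}
By Theorem~\ref{Theorem: Wente}, $v=\phi+h$, where $\phi$ is continuous with $\|\phi\|_{L^\infty}\leq CE$, and $h$ is harmonic with $\|dh\|_{L^2}\leq E^{1/2}+CE$. Thus $v$ is continuous, and hence holomorphic on all of $\D$ by Weyl's lemma in affine charts. Moreover, $v(\D_{1/2})$ has diameter at most $C(E^{1/2}+E)$. This proves the case $d=1$, with $\rho_1=\frac12$.

\step{Step 2: good slices.}
Assume the statement in dimension $d$, put $\rho:=\rho_d$, and let $v(z,w)$ be weakly holomorphic on $\D^d\times\D$. Almost every slice $v(z,\cdot)$ and almost every slice $v(\cdot,w)$ is a weakly holomorphic $W^{1,2}$ map. Given a small $\eta>0$, consider among these slices the sets
\begin{align*}
    A&:=\{z\in\D^d_\rho:v(z,\cdot)\text{ has energy at most }\varepsilon(1,\eta)\},\\
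    B&:=\{w\in\D_r:v(\cdot,w)\text{ has energy at most }\varepsilon(d,\eta)\}.
\end{align*}
By Chebyshev's inequality, \eqref{Equation: Large sets} holds if the energy of $v$ is small enough in terms of $d$ and $\eta$.

The slices $\{z\}\times\D_{1/2}$ with $z\in A$, and $\D^d_\rho\times\{w\}$ with $w\in B$, carry holomorphic maps of oscillation at most $\eta$. By Fubini's theorem we can choose $(z_0,w_0)\in A\times B$ so that $v$ stays within $2\eta$ of $v(z_0,w_0)$ a.e.\ on the cross $(\D^d_\rho\times B)\cup(A\times\D_{1/2})$. Indeed, one compares $v(z,w)$ with $v(z_0,w)$ on the first set and with $v(z,w_0)$ on the second. After a unitary transformation of $\cp^n$, we therefore have $v=[1:g]$ a.e.\ on the cross, where $g$ takes values in $\C^n$ and $|g|\leq C\eta$.

\step{Step 3: filling in the cross.}
Apply Lemma~\ref{Lemma: Cross} to the components of $g/(C\eta)$. We obtain a holomorphic map $G:\D^d_{\rho/2}\times\D_r\to\C^n$ such that $|G|\leq C'\eta$ and $G=g$ a.e.\ on $(A\cap\D^d_{\rho/2})\times B$. Since $A\cap\D^d_{\rho/2}$ has positive measure, the identity principle in $z$ gives $G=g$ a.e.\ on $\D^d_{\rho/2}\times B$. By Step~1, $v(z,\cdot)$ is holomorphic for almost every $z$, whether or not $z\in A$. Since $B$ has positive measure, the identity principle in $w$ gives $v=[1:G]$ a.e.\ on $\D^d_{\rho/2}\times\D_r$. To conclude, take $\rho_{d+1}:=\min(\rho/2,r)$ and $\eta$ small in terms of $\delta$.
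\end{proof}

\subsection{Meromorphic extension across the singular set}

\begin{proof}[Proof of Theorem~\ref{Theorem: Integrable}]
Write $S:=\Sing v$. By Proposition~\ref{Proposition: Small energy} and scaling, $p\notin S$ whenever $t^{2-2d}\int_{B_t(p)}|dv|^2\to0$ as $t\to0$. Hence $\Hh^{2d-2}(S)=0$ by (H1).

We now use a standard removability argument (compare \cite{Shi68}). Fix a point of $\Omega$, which we take to be the origin. The quotient map $\C^d\smallsetminus\{0\}\to\cp^{d-1}$ is locally Lipschitz, so it sends $S\smallsetminus\{0\}$ to a null set. Thus some complex line through the origin misses $S\smallsetminus\{0\}$. Choose linear coordinates $(z,w)\in\C^{d-1}\times\C$ in which this line is $\{z=0\}$. As $S$ is closed, there are $t>0$ and a polydisc $D\ni0$ such that $\overline D\times\overline\D_t\subset\Omega$ and $S$ misses $\overline D\times\{t/2\leq|w|\leq t\}$. The projection of $S\cap(\overline D\times\overline\D_t)$ to $\C^{d-1}$ is a compact null set. Let $D_0$ be its complement in $D$. The Hartogs figure $H$ in \eqref{Equation: Hartogs figure} is then connected, disjoint from $S$, and of full measure in $D\times\D_t$.

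The map $v$ is holomorphic on $H$. After permuting the homogeneous coordinates, we may write $v=[1:g_1:\dots:g_n]$ with $g_k$ meromorphic on $H$. By Theorem~\ref{Theorem: Levi}, the $g_k$ extend to $D\times\D_t$. Clearing denominators and cancelling common factors at the origin, we find a holomorphic map $f=(f_0,\dots,f_n)$ on a smaller neighbourhood such that $v=[f]$ a.e.\ and $f^{-1}(0)$ has codimension at least two.

In this neighbourhood, clearly $S\subset f^{-1}(0)$. Conversely, near a point outside $S$ we have $v=[\tilde f]$ with $\tilde f$ holomorphic and nowhere zero, so $f=\lambda\tilde f$ for a holomorphic function $\lambda$. The zero set of $\lambda$ has codimension at least two and is therefore empty. Hence $S=f^{-1}(0)$ near the origin.
\end{proof}

\section{Partial regularity and the conservation law}
\label{Section: Partial regularity}

\subsection{The structure of the singular set}

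\begin{proof}[Proof of Theorem~\ref{Theorem: Main}]
All the assertions are local, so we work in a real-analytic chart and regard $u$ as a map into $\cp^n$. Let $U,T,\Psi$ and $v$ be given by Theorem~\ref{Theorem: Complexification}, and put $S:=\Sing u\cap U$. By Theorem~\ref{Theorem: Integrable}, the set $I:=\Sing v$ is complex analytic, of complex dimension at most $2m-2$. We claim that
\begin{align}\label{Equation: Product structure}
    \Psi^{-1}(I)=S\times T.
\end{align}
If $u$ is smooth near $x$, then \eqref{Equation: Extension} shows that $v$ is smooth near $\Psi(x,\tau)$ for every $\tau$. Conversely, suppose that $v\circ\Psi$ agrees a.e.\ with a smooth map $F$ on a product $U'\times T'$ of open sets. By Fubini's theorem, $u=F(\cdot,\tau)$ a.e.\ on $U'$ for some $\tau\in T'$. This proves the claim.

Taking $\tau=0$ in \eqref{Equation: Product structure} gives $S=I\cap U$, so $S$ is real analytic. By (H3), the product $S\times T$ has locally finite $\Hh^{4m-4}$-measure. Then (H2), with $s=2m-4$ and $k=2m$, gives \eqref{Equation: Finite measure}. For $m=2$ this says that $S$ is locally finite.

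Again by (H3), $S\times T$ is a countable union of smooth submanifolds $\Sigma_k$ of real dimension at most $4m-4$. By Sard's theorem, some $\tau\in T$ is a regular value of all the projections $\Sigma_k\to T$. Its fibres cover $S\times\{\tau\}$ and are submanifolds of dimension at most $2m-4$. Hence $S$ is countably $(2m-4)$-rectifiable.
\end{proof}

\begin{remark}\label{Remark: Kahler}
Projectivity of the target was used only in Theorem~\ref{Theorem: Integrable}. As recalled in \cite[Section~1]{Can}, Shiffman's theorem \cite[Theorem~1]{Shi94} implies that a weakly holomorphic $W^{1,2}_{\loc}$ map into any compact K\"ahler manifold is meromorphic. Its singular set is then the indeterminacy locus, an analytic set of codimension at least two. With that result in place of Theorem~\ref{Theorem: Integrable}, the proof above gives Theorem~\ref{Theorem: Main} for all compact K\"ahler targets.
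\end{remark}

\subsection{The conservation law}

\begin{proof}[Proof of Corollary~\ref{Corollary: Closedness}]
We use the slicing observation from the introduction of \cite{Can}. The form $\alpha:=u^*\omega$ is locally integrable, and it is smooth and closed outside $\Sing u$. In a chart, the components of $d\alpha$ are
\begin{align*}
    \partial_a\alpha_{bc}-\partial_b\alpha_{ac}+\partial_c\alpha_{ab}\qquad(a<b<c).
\end{align*}
Theorem~\ref{Theorem: Main} gives $\Hh^{2m-3}(\Sing u)=0$, so almost every $3$-plane parallel to the axes $a,b,c$ avoids $\Sing u$. Pair the displayed component with a test function. The integral over each such plane vanishes after an integration by parts, and Fubini's theorem completes the proof.
\end{proof}

\end{document}
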